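\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\p{\partial}
\def\C{\mathbb{C}}
\def\ve{\varepsilon}
\def\ii{\sqrt{-1}}
\def\lap{\triangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{rmk}[prop]{Remark}

\begin{document}
\title[The complex Monge-Amp\`ere equation with Sobolev data]
{The complex Monge-Amp\`ere equation with right hand side in $W^{1,p}$, $p\le 2n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and He showed that on a compact K\"ahler manifold the solution of $\omega_\phi^n=e^F\omega^n$ lies in $W^{3,p}$ if $F\in W^{1,p}$ and $p>2n$. We treat the remaining range $1<p\le 2n$, where the metric can be unbounded. If $p=2n$, or if $F$ is continuous, then $\phi\in W^{3,r}$ for every $r<p$, and $r=p$ can fail. For bounded $F$ and $1\le r\le2$, the sharp threshold for $\phi\in W^{3,r}$ is $p=3nr/(n+r)$. This formula is false for $r$ close to $2n$ when $n\ge4$.
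\end{abstract}
\maketitle

\section{Introduction}
Throughout, $(M,g)$ is a compact connected K\"ahler manifold of complex dimension $n\ge2$, with K\"ahler form $\omega$. For a K\"ahler potential $\phi$ we write $\omega_\phi=\omega+\ii\p\bar\p\phi$. The Laplacian, trace and norms of this metric carry a subscript $\phi$, and we put
\[
u=n+\lap\phi,\qquad \tau=\tr_\phi\omega .
\]
Prescribing the volume form of $\omega_\phi$ means solving
\begin{equation}\label{MA}
\omega_\phi^n=e^F\omega^n,\qquad \int_M\phi\,dvol_g=0,
\end{equation}
where we always assume $\int_Me^Fdvol_g=Vol(M)$. Yau \cite{Yau} found a smooth solution for smooth $F$. When $e^F\in L^2$, Ko{\l}odziej \cite{K98,K03} found a unique continuous $\omega$-plurisubharmonic solution, which we call \emph{the solution}.

Chen and He \cite{CH} proved that $F\in W^{1,p}$ implies $\phi\in W^{3,p}$ when $p>2n$. Later work has mostly concerned derivatives of order at most two. Guo-Phong-Sturm \cite{GPS} bounded $\nabla\phi$ for $p>n$. After the local results \cite{DZZ,YW,LLZ}, Li-Wang-Zheng \cite{LWZ} proved that $F\in C^\alpha$ implies $\phi\in C^{2,\alpha}$, as proposed in \cite{CH}. Miao-Shen \cite{MS} proved that $\phi\in C^2$ if $F$ is Dini continuous. Seyyedali \cite{Sey} proved that $\phi\in W^{2,q}$ for all $q<\infty$ if $F$ is continuous. If $F$ is only bounded and $n\ge3$, then $\phi$ need not be Lipschitz \cite{JLZ,Sey}.

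The usual way to reach third derivatives is to prove that $\omega_\phi$ is continuous and then apply linear $L^p$ theory to the differentiated equation. By \cite{MS} this works for Dini continuous $F\in W^{1,p}$. In general, however, $\omega_\phi$ can be unbounded when $p\le2n$, and the linearized operator is then not uniformly elliptic.

\medskip
{\bf Problem:} What remains of the theorem of Chen and He when $p\le 2n$?
\medskip

Our first result is that it survives for every $p>1$, with an arbitrarily small loss which cannot be avoided.

\begin{theo}\label{T1}
Let $1<p\le2n$ and $F\in W^{1,p}$. If $p<2n$, assume that $F$ is continuous. Then the solution of \eqref{MA} lies in $W^{3,r}$ for every $r<p$.

For every $(M,g)$ and every such $p$, there is a continuous $F\in W^{1,p}$ whose solution does not lie in $W^{3,p}$.
\end{theo}

For $p=2n$ the function $F$ may be unbounded above and below. If $p<2n$ and $F$ is discontinuous, there is a definite loss. Put
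\[
q_*=\frac{np}{2n-p},\qquad r_*=\frac{np}{3n-p},
\]
and read $C^\gamma$ as $C^{1,\gamma-1}$ when $\gamma>1$.

\begin{theo}\label{T2}
Let $2\le p<2n$ and $F\in W^{1,p}\cap L^\infty$. Then the solution of \eqref{MA} satisfies
\begin{enumerate}
\item $\phi\in C^\gamma$ for $\gamma<p/n$, and $\phi\in W^{2,q}$ for $q<q_*$;
\item $\phi\in W^{3,r}$ if $1\le r\le2$ and $r<r_*$;
\item $\phi\in W^{3,r}$ if $1/p+N/q_*<1/r<1$, where $N=N(n)$.
\end{enumerate}
On every $(M,g)$, none of the bounds $p/n$, $q_*$, $r_*$ in (1) and (2) can be increased.
\end{theo}

Apart from the endpoint, (2) is the complete answer for $p\le 6n/(n+2)$. The exponent in (3) tends to $2n$ as $p\to2n$. So does $r_*$, which is the exponent predicted by scaling, and one would expect (2) to hold without the restriction $r\le2$. It does not.

\begin{theo}\label{T3}
Let $n\ge4$ and $30n/(n+12)<p<2n$. On every $(M,g)$ there is $F\in W^{1,p}\cap L^\infty$ such that $\phi\notin W^{3,r}$ for some $r<r_*$.
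\end{theo}

The regularity statements come from two {\it a priori} estimates. We write $d\mu=e^Fdvol_g$.

\begin{theo}\label{T4}
Let $2\le p\le2n$, $1\le q<\infty$, $1/q>2/p-1/n$, and $k=q(1-2/p)$. Every smooth solution of \eqref{MA} satisfies
\[
\|u\|_{L^q(\mu)}+\Big(\int_Mu^{k-2}|\nabla u|^2d\mu\Big)^{\frac1{k+1}}\le C\big(1+\|\nabla F\|^2_{L^p(\mu)}\big),
\]
where $C=C(\|e^F\|_{L^2},p,q,M,g)$.
\end{theo}

\begin{theo}\label{T5}
For $1<p<\infty$ there is $N=N(n,p)$, depending only on $n$ if $p\ge2$, with the following property. If $1<q\le\infty$ and $1/r=1/p+N/q<1$, then every smooth solution of \eqref{MA} satisfies
\[
\|\phi\|_{W^{3,r}}\le C(p,q,M,g)\,\|u+\tau\|^N_{L^q}\big(1+\|\nabla F\|_{L^p}\big).
\]
\end{theo}

\begin{rmk}
Theorem \ref{T5} involves no modulus of continuity of $F$ or of $\omega_\phi$. For $q=\infty$ it has no loss of exponent.
\end{rmk}

Theorem \ref{T4} follows the integral method of \cite{CH}, with a Sobolev inequality for $\omega_\phi$ in place of the one for $\omega$. Kolesnikov \cite{Kol} has related estimates for optimal transport.

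The main new step is Theorem \ref{T5}. We freeze the linearized operator at a point and represent the third derivatives there as a singular integral of $\nabla F$, plus an integral of the concavity defect of $\log\det$. The second term is controlled by a pointwise Schauder estimate of exponent greater than $1/2$, whose constant is \emph{polynomial} in a maximal function of the ellipticity. To start this estimate we use the comparison solutions of Li-Li-Zhang \cite{LLZ}. To improve its exponent we use an excess decay argument in the style of Evans \cite{Ev}. For third order estimates in the uniformly elliptic case, see Dong-Kitano \cite{DK}.

The only recent result needed in our proofs is Seyyedali's estimate, which is used for Theorem \ref{T1} when $p<2n$.

\section{Estimates of $\lap\phi$}
Here we prove Theorem \ref{T4}, and constants have the dependence stated there. By \cite{K98}, the oscillation of a K\"ahler potential is bounded in terms of any $L^{1+\ve}$ norm of its volume density. In particular $|\phi|\le C$. Set
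\[
\mathcal D(f)=\int_M\big(|\nabla f|_\phi^2+\tau f^2\big)d\mu .
\]
We need a weak form of the Sobolev inequality of \cite{GPSS,GT}; see also \cite{Short}. We include a proof, which uses an auxiliary equation as in \cite{GPS}.

\begin{lemma}\label{Sob}
For $1<\sigma<n/(n-1)$ and smooth $f$,
\[
\|f\|^2_{L^{2\sigma}(\mu)}+\int_Mf^2|\nabla\phi|^2_\phi\,d\mu\le C_\sigma\mathcal D(f).
\]
\end{lemma}
\begin{proof}
For a smooth K\"ahler potential $\psi$, integration by parts gives
\[
\int_Mf^2\lap_\phi e^\psi d\mu\le\int_Me^\psi\Big(\tfrac12f^2|\nabla\psi|_\phi^2+2|\nabla f|_\phi^2\Big)d\mu .
\]
Since $\lap_\phi e^\psi=e^\psi(\tr_\phi\omega_\psi-\tau+|\nabla\psi|_\phi^2)$, we obtain
\begin{equation}\label{hardy}
\int_Mf^2\big(\tr_\phi\omega_\psi+|\nabla\psi|_\phi^2\big)d\mu\le4e^{\osc\psi}\mathcal D(f).
\end{equation}
The choice $\psi=\phi$ bounds the second term in the lemma.

Let $\sigma'>n$ be conjugate to $\sigma$, and let $h\ge0$ be smooth with $\|h\|_{L^{\sigma'}(\mu)}\le1$. Solve $\omega_\psi^n=c(1+h)^n\omega_\phi^n$; the normalizing constant satisfies $C^{-1}\le c\le1$. For small $\ve>0$,
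\[
\int_M\big((1+h)^ne^F\big)^{1+\ve}dvol_g\le\Big(\int_M(1+h)^{n\frac{1+\ve}{1-\ve}}d\mu\Big)^{1-\ve}\|e^F\|_{L^2}^{2\ve}\le C,
\]
so $\osc\psi\le C$. The arithmetic-geometric mean inequality gives $\tr_\phi\omega_\psi\ge nc^{1/n}h$. Hence $\int f^2h\,d\mu\le C\mathcal D(f)$ by \eqref{hardy}, and we conclude by duality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
The Aubin-Yau inequality \cite{Yau} reads $\lap_\phi\log u\ge u^{-1}\lap F-B\tau$, with $B=B(M,g)$. Put $A=B+1$ and $w=\log u-A\phi$. Then
\[
\lap_\phi w\ge u^{-1}\lap F+\tau-An .
\]
Let $f=e^{(k+1)w/2}$, so that $f^2$ is comparable to $u^{k+1}$. Multiply by $f^2$ and integrate against $\mu$. In the term containing $\lap F$ we write $f^2u^{-1}d\mu=e^{kw-A\phi+F}dvol_g$ and integrate by parts with respect to $g$. This gives
\begin{multline*}
\int_M\Big(\frac4{k+1}|\nabla f|_\phi^2+\tau f^2\Big)d\mu\le An\int_Mf^2d\mu\\
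+\int_M\frac{f^2}u\Big(|\nabla F|^2+\langle\nabla F,k\nabla w-A\nabla\phi\rangle\Big)d\mu .
\end{multline*}
Every covector satisfies $|\xi|^2\le u|\xi|^2_\phi$. So by Lemma \ref{Sob},
\begin{equation}\label{grad}
\int_M\frac{f^2}u\big(|\nabla w|^2+|\nabla\phi|^2\big)d\mu\le C\mathcal D(f).
\end{equation}
The Cauchy-Schwarz inequality now yields
\[
\mathcal D(f)\le C\int_M\big(u^k|\nabla F|^2+u^{k+1}\big)d\mu .
\]

The hypothesis on $q$ says that $(k+1)\frac n{n-1}>q$. Choose $\sigma\in(1,\frac n{n-1})$ with $(k+1)\sigma\ge q$, and let $Y=\|u\|_{L^{(k+1)\sigma}(\mu)}$. From Lemma \ref{Sob}, \eqref{grad} and H\"older's inequality we get, for every $R>0$,
\begin{multline*}
Y^{k+1}+\int_Mu^{k-2}|\nabla u|^2d\mu\le C\mathcal D(f)\\
\le C\Big(\|\nabla F\|^2_{L^p(\mu)}Y^k+R^{k+1}+\mu\{u>R\}^{1-1/\sigma}Y^{k+1}\Big).
\end{multline*}
Since $\int u\,dvol_g=nVol(M)$, we have $\mu\{u>R\}\le C\|e^F\|_{L^2}R^{-1/2}$. For large $R$ the last term is absorbed on the left, and the theorem follows.
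\end{proof}

\section{The third order estimate}
Theorem \ref{T5} is a consequence of a local pointwise inequality. Let $v$ be smooth and strictly plurisubharmonic near $\bar B_2\subset\C^n$. Write $D^2v$ for its real Hessian and put
\[
H=(v_{i\bar j}),\qquad G=\log\det H,\qquad\Lambda=2+|H|+|H^{-1}|.
\]
Fix $s\in(1,2)$, and let $m=m(n,s)>2n$ be large. For $x\in B_{1/4}$ let $(f)_\rho$ be the mean of $f$ over $B_\rho(x)$, and define
\begin{align*}
K=K(x)&=\sup_{0<\rho\le1}\big(\Lambda^m+|D^2v-(D^2v)_\rho|^m\big)_\rho^{1/m},\\
t=t(x)&=1+\sup_{0<\rho\le1}\big(|\nabla G|^s\big)_\rho^{1/s}.
\end{align*}
Fix $\zeta_0\in C_c^\infty(B_{3/4})$ equal to $1$ on $B_{1/2}$.

\begin{prop}\label{P}
There are $N=N(n,s)$ and a sublinear operator $\mathcal S$, which depends only on $n$ and is bounded on $L^p(\C^n)$ for all $1<p<\infty$, such that
\[
|D^3v(x)|\le K(x)^N\big(t(x)+\mathcal S(\zeta_0\nabla G)(x)\big),\qquad x\in B_{1/4}.
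\]
\end{prop}

We fix $x$, and write $X\lesssim Y$ if $X\le K^NY$ for some $N=N(n,s)$. Since $K\ge2$, this notation absorbs constants. Only finitely many powers of $\Lambda$, independent of $m$, will arise from H\"older's inequality. We take $m$ larger than all of them, so that their means are $\lesssim1$.

The eigenvalues of $H(x)$ and, by Jensen's inequality, those of $(H)_\rho$ lie in $[K^{-1},K]$. For a matrix $A$ with this property let $L_A=A^{i\bar j}\p_i\p_{\bar j}$. A linear change of variables shows that the constants in the standard estimates for $L_A$ are $\lesssim1$.

Put
\[
\alpha=\frac{1+s}4,\qquad\Omega(\rho)=\min(1,t\rho)^\alpha,
\]
so that $1<2\alpha<s$. The function $X=|G-(G)_\rho|$ satisfies $X\le n\log(K\Lambda)$, and $(X^s)_\rho\le C(t\rho)^s$ by Poincar\'e's inequality. Writing $X^2=X^{2\alpha}X^{2-2\alpha}$ and applying H\"older's inequality, we get
\begin{equation}\label{oscG}
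\big(\Lambda^{2n}|G-(G)_\rho|^2\big)_\rho\lesssim\Omega(\rho)^2 .
\end{equation}

Let $a=(2n+1)/(n+1)$. Then $1<a<2$, and the Sobolev conjugate $a^*$ in dimension $2n$ is greater than $2$. We shall estimate the excess and the concavity defect,
\begin{align*}
E(\rho)&=\big(|D^2v-(D^2v)_\rho|^a\big)_\rho^{1/a}\le K,\\
Q(A,H)&=\tr(A^{-1}H)-n-\log\det(A^{-1}H)\ge0 .
\end{align*}
When working on one ball $B_\rho(x)$, we pass to $B_1$ by replacing $v$ with $\rho^{-2}v(x+\rho\,\cdot)$. This does not change the values of $D^2v$ and $G$. We then write $\bar G=(G)_\rho$.

\begin{lemma}\label{L1}
There is $c=c(n,s)>0$ such that $E(\rho)\lesssim(t\rho)^c$ for $0<\rho\le1$.
\end{lemma}
\begin{proof}
Rescale $B_\rho(x)$ to $B_1$. After subtracting a pluriharmonic polynomial, we have $\|v\|_{W^{2,m}(B_1)}\le CK$. For $0<\delta\le1/8$ the mollification $v_\delta$ satisfies, on $\bar B_{3/4}$,
\[
|v-v_\delta|\le CK\delta,\qquad\|v_\delta\|_{C^2}\le CR,\qquad R:=K\delta^{-2n/m}.
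\]
In this proof $R^*$ denotes any quantity $CR^{N_0}$ with $C=C(n,m)$ and with $N_0$ depending \emph{only on $n$}.

By \cite{CKNS} there is a plurisubharmonic $h\in C^\infty(\bar B_{3/4})$ with
\[
\det(h_{i\bar j})=e^{\bar G}\ \text{ in }B_{3/4},\qquad h=v_\delta\ \text{ on }\p B_{3/4}.
\]
Here $K^{-n}\le e^{\bar G}\le K^n$. The interior estimate of Bedford-Taylor on a ball \cite[Theorem 6.7]{BT} gives
\[
|D^2h|\le C\big(\|v_\delta\|_{C^2}+e^{\bar G/n}\big)\le CR\quad\text{on }B_{5/8}.
\]
Thus $\tilde H=(h_{i\bar j})$ and $\tilde H^{-1}$ are bounded there by $R^*$.

Let $\tilde L=h^{i\bar j}\p_i\p_{\bar j}$. Let $\Gamma$ denote the Christoffel symbols of the Ricci flat metric $\tilde H$, and let $S=|\Gamma|^2_{\tilde H}$. Calabi's identity is $\tilde LS=|\nabla\Gamma|_{\tilde H}^2+|\bar\nabla\Gamma|_{\tilde H}^2$; see \cite{PSS}. It implies $\tilde L(\zeta^2S)\ge-R^*S$ for a fixed cutoff function $\zeta$ supported in $B_{5/8}$. Also $\tilde L\tr\tilde H\ge S/|\tilde H^{-1}|$. The maximum principle for $\zeta^2S+R^*\tr\tilde H$ gives $|\nabla\tilde H|\le R^*$ on $B_{1/2}$. By the Schauder estimate for the Euclidean Laplacian,
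\begin{equation}\label{hreg}
\|D^2h\|_{C^{1/2}(B_{1/4})}\le R^*.
\end{equation}

Next we compare $v$ with $h$. The $L^2$ stability estimate for the Dirichlet problem \cite{CP} and \eqref{oscG} give
\[
\sup_{B_{3/4}}|v-h|\le\sup_{\p B_{3/4}}|v-h|+C\|e^G-e^{\bar G}\|_{L^2}^{1/n}\lesssim\eta:=\delta+\Omega(\rho)^{1/n}.
\]
We have $Q(\tilde H,H)=\tilde L(v-h)-(G-\bar G)$. Since $\det\tilde H$ is constant, $\tilde L$ is formally self-adjoint for Lebesgue measure. Integration against a cutoff function therefore gives $\int_{B_{1/4}}Q(\tilde H,H)\lesssim R^*\eta$.

If $d=\lambda-1-\log\lambda$, then $|\lambda-1|\le C(d+\sqrt d)$. Applied to the eigenvalues of $\tilde H^{-1}H$, this gives $\|H-\tilde H\|_{L^1(B_{1/4})}\lesssim R^*\eta^{1/2}$. We interpolate with $\|H-\tilde H\|_{L^2(B_{1/4})}\le CR$ and use the interior $W^{2,a}$ estimate for the Laplacian. With $\kappa=1/(4n+2)$, the result is
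\[
\|D^2(v-h)\|_{L^a(B_{1/8})}\lesssim R^*\eta^\kappa .
\]
Together with \eqref{hreg}, this shows that
\[
E(\theta\rho)\lesssim R^*\big(\theta^{1/2}+\theta^{-2n}\eta^\kappa\big),\qquad0<\theta\le1/8 .
\]

Given $\theta$, choose $\delta=\theta^{(2n+1)/\kappa}$ and $\rho=\delta^{n/\alpha}/t$, so that $\eta=2\delta$. Because $N_0$ is independent of $m$, we can fix $m$ so large that $R^*\lesssim\theta^{-1/4}$. Then $E(\theta\rho)\lesssim\theta^{1/4}$, while $t\theta\rho$ is a fixed positive power of $\theta$. This proves the lemma for radii below a fixed multiple of $1/t$. For larger radii it follows from $E\le K$.
\end{proof}

We have to raise the exponent $c$ above $1/2$. For this we use the divergence structure of the equation.

\begin{lemma}\label{L2}
For $0<\rho\le1$ we have $\big(Q((H)_\rho,H)\big)_{\rho/2}\lesssim E(\rho)^2+\Omega(\rho)^2$.
\end{lemma}
\begin{proof}
Let $A=(H)_\rho$ and rescale to $B_1$. Subtract a quadratic polynomial from $v$ to obtain $w$ such that $w$, $\nabla w$ and $D^2w$ have mean zero. Then $(w_{i\bar j})=H-A$ and $\|\nabla w\|_{L^{a^*}}\le CE(\rho)$.

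Let $\gamma=G-\log\det A$, and let $\sigma_k$ be the elementary symmetric functions of the eigenvalues of $A^{-1}(H-A)$. Since $e^\gamma=1+\sigma_1+\dots+\sigma_n$,
\begin{equation}\label{Qid}
Q(A,H)=\sigma_1-\gamma=(e^\gamma-1-\gamma)-\sum_{k=2}^n\sigma_k .
\end{equation}
We have $e^\gamma-1-\gamma\le\gamma^2e^{|\gamma|}\lesssim\Lambda^n\gamma^2$. Also $|\gamma|\lesssim\Lambda|H-A|$, so the mean $\bar\gamma$ of $\gamma$ satisfies $|\bar\gamma|\lesssim E(\rho)$. As $\gamma-\bar\gamma=G-\bar G$, \eqref{oscG} gives
\[
\int_{B_1}(e^\gamma-1-\gamma)\lesssim E(\rho)^2+\Omega(\rho)^2 .
\]

Let $\omega_A$ be the constant K\"ahler form defined by $A$, and let $\beta=\ii\p\bar\p w$. Then $\sigma_k\,\omega_A^n=\binom nk\beta^k\wedge\omega_A^{n-k}$. Let $\zeta\ge0$ be a cutoff function in $B_1$ equal to $1$ on $B_{1/2}$. For $k\ge2$, two integrations by parts give
\[
\int\zeta\,\beta^k\wedge\omega_A^{n-k}=-\int\ii\p w\wedge\bar\p w\wedge\ii\p\bar\p\zeta\wedge\beta^{k-2}\wedge\omega_A^{n-k}.
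\]
Hence $|\int\zeta\sigma_k|\lesssim\int|\nabla w|^2\Lambda^{n-2}\lesssim E(\rho)^2$, because $a^*>2$. Now integrate \eqref{Qid} against $\zeta$ and use $Q\ge0$.
\end{proof}

\begin{lemma}\label{L3}
For $0<\rho\le1$ we have $\big(Q(H(x),H)\big)_\rho\lesssim\Omega(\rho)^2$.
\end{lemma}
\begin{proof}
We first show that $E\lesssim\Omega$. Let $A=(H)_\rho$ and rescale to $B_1$. By the definition of $Q$,
\[
L_Av=\text{constant}+f,\qquad f=G-\bar G+Q(A,H).
\]
Fix $b\in(1/2,1/a)$. Since $Q(A,H)\lesssim\Lambda$, we can interpolate between Lemma \ref{L2} and a high $L^l$ norm of $Q$. With \eqref{oscG} this gives
\[
\|f\|_{L^a(B_{1/2})}\lesssim\Omega(\rho)+\big(E(\rho)^2+\Omega(\rho)^2\big)^b\lesssim E(\rho)^{2b}+\Omega(\rho).
\]
Write $v=v_1+v_2$, where $v_2$ is the Newtonian potential of $f1_{B_{1/2}}$ for $L_A$. Then $\|D^2v_2\|_{L^a}\lesssim\|f\|_{L^a(B_{1/2})}$. The entries of $D^2v_1$ are $L_A$-harmonic in $B_{1/2}$, so $\sup_{B_{1/4}}|D^3v_1|\lesssim E(\rho)+\|f\|_{L^a(B_{1/2})}$. Thus, for some $N_1$ and all $0<\theta\le1/4$,
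\begin{equation}\label{decay}
E(\theta\rho)\le K^{N_1}\Big(\theta E(\rho)+\theta^{-2n}\big(E(\rho)^{2b}+(t\rho)^\alpha\big)\Big).
\end{equation}

Since $\alpha<1$, we can choose $\theta=K^{-N_2}\le1/4$ with $K^{N_1}\theta\le\theta^\alpha/4$. Since $2b>1$, Lemma \ref{L1} provides $\rho_0=K^{-N_3}/t$ such that
\[
K^{N_1}\theta^{-2n}E(\rho)^{2b-1}\le\theta^\alpha/4\qquad\text{for }\rho\le\rho_0 .
\]
The exponents $N_i$ depend only on $n$ and $s$. By \eqref{decay}, the function $e(\rho)=E(\rho)/(t\rho)^\alpha$ satisfies
\[
e(\theta\rho)\le\tfrac12e(\rho)+K^{N_1}\theta^{-2n-1}\qquad\text{for }\rho\le\rho_0 .
\]
On $[\theta\rho_0,1]$ we have $e\lesssim1$ because $E\le K$. By induction $e\lesssim1$ on $(0,1]$. Hence $E\lesssim\Omega$.

Summing over dyadic radii gives $|H(x)-(H)_\rho|\lesssim\Omega(\rho)$, and therefore $Q(H(x),(H)_\rho)\lesssim\Omega(\rho)^2$. For every constant positive matrix $A'$, a direct computation shows that
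\[
\big(Q(A',H)\big)_\rho=\big(Q((H)_\rho,H)\big)_\rho+Q(A',(H)_\rho).
\]
For $\rho\le1/2$, we use this with $A'=H(x)$ and with $A'=(H)_{2\rho}$ to get
\[
\big(Q(H(x),H)\big)_\rho\le\big(Q((H)_{2\rho},H)\big)_\rho+Q(H(x),(H)_\rho).
\]
The right side is $\lesssim\Omega(\rho)^2$ by Lemma \ref{L2}. For $\rho>1/2$ the claim follows from $Q(H(x),H)\lesssim\Lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P}]
Let $A=H(x)$ and $Q_x(y)=Q(A,H(y))$, and let $\Gamma_A$ be the fundamental solution of $L_A$. Let $\p_e$ be a real coordinate derivative. Subtract an affine function from $\p_ev$ to obtain $w$ with $\|w\|_{L^1(B_1(x))}\le CK$. Then $L_Aw=\p_eG+\p_eQ_x$, so
\begin{equation}\label{rep}
w=\Gamma_A*(\zeta_0\p_eG)+\p_e\Gamma_A*(\zeta_0Q_x)+h,\qquad L_Ah=0\ \text{ in }B_{1/2}.
\end{equation}
Since $\Gamma_A$ and $\nabla\Gamma_A$ are locally integrable, $|D^2h(x)|\lesssim\|h\|_{L^1(B_{1/2})}\lesssim t$.

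The smooth function $Q_x$ is $O(|y-x|^2)$. So in computing the Hessian at $x$ of the second term of \eqref{rep}, all derivatives can be put on the kernel without boundary terms. By Lemma \ref{L3} this Hessian is
\[
\lesssim\int_{B_1(x)}\frac{Q_x(y)}{|x-y|^{2n+1}}\,dy\lesssim\sum_{j\ge0}2^j\min(1,2^{-j}t)^{2\alpha}\lesssim t .
\]
The last step uses $2\alpha>1$.

For the first term we use the Calder\'on-Zygmund method for variable kernels \cite{CZ}. Each entry of $D^2\Gamma_A*$ is a Fourier multiplier, homogeneous of degree zero, whose derivatives of any fixed order on the unit sphere are $\lesssim1$. Let $\{Y\}$ be an orthonormal basis of spherical harmonics, let $d_Y$ be the degree of $Y$, and let $T_Y$ be the operator with multiplier $Y(\xi/|\xi|)$. By Mikhlin's theorem, $\|T_Y\|_{L^p\to L^p}\le C_p(1+d_Y)^J$ with $J=J(n)$. There are $O(d^{2n-2})$ basis elements of degree $d$, so
\[
\mathcal Sf=\sum_Y(1+d_Y)^{-J-2n}|T_Yf|
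\]
is bounded on $L^p$. The coefficients of our multipliers in this basis are $\lesssim(1+d_Y)^{-J-2n}$. Hence $|D^2\Gamma_A*f|\lesssim\mathcal Sf$ pointwise for $f\in C_c^\infty$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Take $s=\min(3/2,(1+p)/2)$, and increase $N$ so that $N\ge m$. Cover $M$ by finitely many coordinate balls $B_{1/4}$ such that $\omega=\ii\p\bar\p\Phi$ near $\bar B_2$. Apply Proposition \ref{P} to $v=\Phi+\phi$, for which $G=F+\log\det(g_{i\bar j})$ and $\Lambda\le C(u+\tau)$. Since $s<p$, the maximal theorem gives
\[
\|K^{-N}D^3v\|_{L^p(B_{1/4})}\le C(1+\|\nabla F\|_{L^p}).
\]
Since $q>N\ge m$, we also have $\|K\|_{L^q(B_{1/4})}\le C\|u+\tau\|_{L^q(M)}$. For $q<\infty$ this follows from the maximal theorem and the $W^{2,q}$ estimate for $\lap\phi=u-n$. For $q=\infty$ it follows from the corresponding BMO estimate and the John-Nirenberg inequality. H\"older's inequality finishes the proof.
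\end{proof}

\section{Solving the equation}
We use two results from the literature.
\begin{itemize}
\item[(A)] (Dinew-Zhang \cite{DZ}) If $\phi,\phi'$ are the solutions for $F,F'$, then for every $\ve>0$,
\[
\|\phi-\phi'\|_{L^\infty}\le C\|e^F-e^{F'}\|_{L^1}^{1/(n+\ve)}.
\]
Here $C$ depends only on $\ve,M,g$ and the $L^2$ norms of $e^F$ and $e^{F'}$.
\item[(B)] (Seyyedali \cite[Theorem 1.1]{Sey}) If $F$ is continuous, then $\|u\|_{L^q}\le C$ for each $q<\infty$. Here $C$ depends only on $q,M,g$, $\|F\|_{L^\infty}$ and a concave modulus of continuity of $F$.
\end{itemize}
We also use the elementary inequality
\begin{equation}\label{tau}
\tau\le nu^{n-1}e^{-F}.
\end{equation}

Let $F$ be as in Theorem \ref{T1} or Theorem \ref{T2}. By mollifying and adding constants we find smooth normalized $F_j\to F$ in $W^{1,p}$. They are uniformly bounded if $F$ is bounded, and converge uniformly if $F$ is continuous. If $p=2n$, Trudinger's inequality bounds $e^{|F_j|}$ in every $L^l$, $l<\infty$. In all cases $e^{F_j}\to e^F$ in $L^2$. By (A), Yau's solutions $\phi_j$ converge uniformly to $\phi$. So it suffices to prove the Sobolev bounds for $\phi_j$, uniformly in $j$.

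\begin{proof}[Proof of the regularity in Theorem \ref{T1}]
If $F$ is continuous, the $F_j$ have a common concave modulus of continuity, and (B) bounds $u_j$ in every $L^q$.

If $p=2n$, H\"older's inequality bounds $\|\nabla F_j\|_{L^{p'}(\mu_j)}$ for each $p'<2n$. Theorem \ref{T4} then bounds $u_j$ in every $L^q(\mu_j)$. As $e^{-F_j}$ is bounded in $L^1$, it follows that $u_j$ is bounded in every $L^q$.

In both cases \eqref{tau} bounds $u_j+\tau_j$ in $L^q$ for every $q<\infty$. Theorem \ref{T5} now bounds $\phi_j$ in $W^{3,r}$ for every $r\in(1,p)$.
\end{proof}

\begin{proof}[Proof of (1)--(3) in Theorem \ref{T2}]
Here $\mu_j$ is uniformly comparable to $dvol_g$, and we drop the index $j$. Theorem \ref{T4} bounds $u$ in $L^q$, and hence $\phi$ in $W^{2,q}$, for $1<q<q_*$. Together with \eqref{tau} and Theorem \ref{T5}, this gives (3), with $N$ equal to $n-1$ times the exponent in Theorem \ref{T5}.

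In (2) we may assume $r>1$. Define $q$ by $1/r=1/p+1/q$. Then $r<r_*$ means $q<q_*$, and $r\le2$ means $k=q(1-2/p)\le2$. Since $1/r=1/2+(1-k/2)/q$, H\"older's inequality and Theorem \ref{T4} give
\[
\|\nabla u\|_{L^r}\le\|u^{k/2-1}\nabla u\|_{L^2}\|u\|_{L^q}^{1-k/2}\le C.
\]
The equation $\lap\phi=u-n$ then bounds $\phi$ in $W^{3,r}$.

For the H\"older estimate we use a different approximation. For $t\ge1$, Lipschitz truncation \cite{AF} gives a $Ct$-Lipschitz function, bounded by $\|F\|_{L^\infty}$, which equals $F$ outside a set of measure at most $Ct^{-p}$. Its gradient is therefore bounded in $L^p$. After smoothing and normalizing it, we have uniformly bounded smooth functions $F_t$ with
\[
\|e^{F_t}-e^F\|_{L^1}\le Ct^{-p},\qquad\|\nabla F_t\|^2_{L^{2n}}\le Ct^{2-p/n}.
\]
By (A), and by Theorem \ref{T4} with exponent $2n$ and large $q$, the solutions satisfy
\[
\|\phi_t-\phi\|_{L^\infty}\le C_\ve t^{-p/(n+\ve)},\qquad\|\phi_t\|_{C^{2-\ve}}\le C_\ve t^{2-p/n}.
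\]
Interpolation gives $\|\phi_{2t}-\phi_t\|_{C^\gamma}\le C_\ve t^{\gamma-p/n+O(\ve)}$. If $\gamma<p/n$ and $\ve$ is small, this is summable over $t=2^j$.
\end{proof}

\section{Examples}
We use a standard gluing. Let $\Phi$ be smooth and strictly plurisubharmonic on a ball centered at $0$. Let $P$ be continuous near $0$, and smooth and strictly plurisubharmonic away from $0$. For a cutoff function $\chi$ equal to $1$ near $0$ and small $\ve>0$, the function $\Phi+\ve\chi\log|z|^2$ is strictly plurisubharmonic. On a small ball, take its regularized maximum with $P-C$, where $C$ is large. The result equals $P-C$ near $0$ and $\Phi$ near the boundary, and it is smooth and strictly plurisubharmonic away from $0$.

Taking for $\Phi$ a local potential of $\omega$, we get a continuous $\phi$ on $M$ with $\omega_\phi=\ii\p\bar\p P$ near one point. Its Monge-Amp\`ere measure does not charge that point. So, up to a constant, $\phi$ solves \eqref{MA}. The function $F$ is smooth away from the point, and near it $F$ differs from $\log\det(P_{i\bar j})$ by a smooth function. It is therefore enough to construct germs $P$. We write $x_1=\re z_1$.

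\subsection{Sharpness of Theorem \ref{T1}}
Let $\ell=\log(1/|z|)$, $L=\log\ell$, and
\[
P=L|z_1|^2+L^{-1}|z_2|^2+|z_3|^2+\dots+|z_n|^2 .
\]
Near $0$ we have $(P_{i\bar j})=\mathrm{diag}(L,L^{-1},1,\dots,1)+O(1/\ell)$ and $|\nabla P_{i\bar j}|\le C/(|z|\ell)$. Thus $P$ is strictly plurisubharmonic, and $\log\det(P_{i\bar j})\to0$ as $z\to0$. The gradient of $\log\det(P_{i\bar j})$ is $O(L/(|z|\ell))$, which lies in $L^{2n}$. The entry $P^{1\bar1}$ of the inverse matrix tends to $0$.

Choose disjoint closed balls $U_j\not\ni0$, converging to $0$, on which $P^{1\bar1}\le2^{-j}$. Choose $\zeta_j\in C_c^\infty(U_j)$ with $\|\zeta_j\|_{L^p}=1$, and let $w_j=k^{-3}\zeta_j\cos(kx_1)$. As $k\to\infty$, all derivatives of $w_j$ of order at most three tend to zero uniformly, except for $\p_{x_1}^3w_j=\zeta_j\sin(kx_1)+o(1)$. So adding $w_j$ to $P$ changes $\log\det(P_{i\bar j})$ by a function $f_j$ with
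\[
f_j=o(1),\qquad df_j=\tfrac14P^{1\bar1}\zeta_j\sin(kx_1)\,dx_1+o(1).
\]
For large $k=k_j$, the function $P+w_j$ is strictly plurisubharmonic, and
\[
\|w_j\|_{C^2}+\|f_j\|_{L^\infty}+\|df_j\|_{L^p}\le2^{-j},\qquad\|\p_{x_1}^3(P+w_j)\|_{L^p(U_j)}\ge\tfrac12 .
\]
The germ $P+\sum w_j$ is not in $W^{3,p}$, while the corresponding $F$ is continuous and lies in $W^{1,p}$. This completes the proof of Theorem \ref{T1}.

\subsection{Sharpness of Theorem \ref{T2}}\label{cone}
We use weighted homogeneous potentials. These go back to Wang \cite{Wang} in the real case and appear in \cite{JLZ,Sey} in the complex case. Given weights $a_i>0$, define $\rho$ by $\sum|z_i|^2\rho^{-2a_i}=1$. Differentiating this relation twice, we find for $\psi=\log\rho^2$ the identity of Hermitian forms
\[
\Big(\sum a_i|z_i|^2\rho^{-2a_i}\Big)\p\bar\p\psi=\sum\rho^{-2a_i}|dz_i-a_iz_i\p\psi|^2 .
\]
Hence $\rho^2=e^\psi$ is smooth and strictly plurisubharmonic away from $0$. It has degree $2$ under the dilations $D_\lambda z=(\lambda^{a_i}z_i)$.

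Let $1<a<2n/p$ with $a\ne2$, and take
\[
a_1=a,\qquad a_2=\dots=a_n=a'=\frac{n-a}{n-1}\in(0,1),\qquad P=\rho^2 .
\]
Since $\sum a_i=n$, the map $D_\lambda$ multiplies volume by $\lambda^{2n}$ and leaves $\det(P_{i\bar j})$ invariant. So $F$ is bounded and $|\nabla F|\le C\rho^{-a}$. As $ap<2n$, we get $F\in W^{1,p}$.

On the first axis $P=|z_1|^{2/a}$, so $P\notin C^\gamma$ for $\gamma>2/a$. For $k=2,3$, the function $\p_{x_1}^kP$ is homogeneous of degree $2-ka$ and not identically zero. So it is not in $L^r$ if $(ka-2)r\ge2n$. Letting $a\uparrow2n/p$, we see that $p/n$, $q_*$ and $r_*$ cannot be increased. This completes the proof of Theorem \ref{T2}.

\subsection{Proof of Theorem \ref{T3}}
At small scales in the last example, only the $z_1$ derivatives of $F$ contribute significantly to $\|\nabla F\|_{L^p}$. We shall insert pieces whose determinant varies slowly in $z_1$ but whose third $z_1$ derivative is large.

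\begin{lemma}\label{L4}
Let $n\ge4$, $p>6$ and $0<b<1/10$. For small $\delta>0$ there are smooth strictly plurisubharmonic functions $V_\delta$ on a fixed neighborhood of $0$ such that $G_\delta=\log\det((V_\delta)_{i\bar j})$ satisfies
\begin{gather*}
|G_\delta|\le C,\qquad|\nabla G_\delta|\le C\delta^{-2},\qquad\|\p_1G_\delta\|_{L^p}\le C\delta^{-b},\\
\|\p_{x_1}^3V_\delta\|_{L^r(B_{C\delta^b})}\ge C^{-1}\delta^{\frac6r-\frac12-\frac3p+(n+5)b}\qquad(r\ge2),
\end{gather*}
with $C$ independent of $\delta$. As $\delta\to0$, the $V_\delta$ converge uniformly, and smoothly away from $0$, to a function which is strictly plurisubharmonic away from $0$.
\end{lemma}
\begin{proof}
{\it Step 1: a sheared background.} Let $a_4=2-b$ and $a_i=b$ for $i\ne4$. Define $\rho_\delta\ge\delta$ by
\[
\delta^{2b}\rho_\delta^{-2b}+\sum|z_i|^2\rho_\delta^{-2a_i}=1 .
\]
This is the function $\rho$ of Section \ref{cone} in $n+1$ variables, with the additional variable set equal to $\delta^b$. Let $z'$ consist of all coordinates except $z_3,z_4$, and put $W=|z'|^2+\rho_\delta^2$.

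In the unimodular coframe $dz',\ \rho_\delta^{1-b}dz_3,\ \rho_\delta^{b-1}dz_4$, the complex Hessian of $W$ is $I'+JH_0J$. Here $I'$ is the projection onto the $z'$ directions. The diagonal matrix $J$ equals $\rho_\delta^{1-b}$ in these directions and $1$ in the other two. The matrix $H_0$ is smooth, positive, and homogeneous of degree zero in the $n+1$ variables. So on $\{\rho_\delta\le1\}$ the function $\log\det(W_{i\bar j})$ is bounded, and its $z_i$ derivative is $O(\delta^{-a_i})$.

Now let
\[
V^0(z)=W(z_1,z_2-z_1z_3,z_3,\dots,z_n).
\]
The shear has Jacobian $1$. So $G^0=\log\det(V^0_{i\bar j})$ is bounded, with $|\p_1G^0|\le C\delta^{-b}$ and $|\nabla G^0|\le C\delta^{-2}$. The functions $V^0$ converge as required. We shall modify them only in the box $\mathcal B=\{|z_i|\le\delta^{a_i}\text{ for all }i\}$.

\smallskip
{\it Step 2: an oscillation.} Consider the holomorphic vector fields
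\[
X_1=\delta(\p_1+z_3\p_2),\quad X_3=\delta^b(\p_3+z_1\p_2),\quad X_4=\delta^{2-b}\p_4,
\]
and $X_j=\delta\p_j$ for the other $j$. They are constant in the sheared coordinates. On $\mathcal B$ the matrix $h_{i\bar j}=\delta^{-2}X_i\bar X_jV^0$ is uniformly positive, and is uniformly smooth as a function of the variables $\delta^{-a_i}z_i$. Up to $O(\delta^{1-b})$, it is the sum of $I'$ and a block in the indices $3,4$.

Put $s=\delta^{b-1}z_1$ and $\langle s\rangle=(1+|s|^2)^{1/2}$. Let $S^k$ be the class of functions on $\mathcal B$ which are $O(\langle s\rangle^k)$ uniformly in $\delta$, together with each of their iterated derivatives along
\[
\langle s\rangle\p_s,\quad\delta^b\p_3,\quad\delta^{2-b}\p_4,\quad\delta\p_j\ \ (j\ne1,3,4)
\]
and the conjugate fields. The functions $\delta^{-a_i}z_i$ belong to $S^0$, and hence so do $h_{i\bar j}$ and $h^{i\bar j}$. Each $X_j$ and $\bar X_j$ maps $S^k$ to $S^{k+1}$.

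Let $\Xi=\exp\big(\ii\,\delta^{-1-b}(z_2+\bar z_2)\big)$. Then $X_j\Xi=\ii\,\delta^{-b}\xi_j\Xi$, where $\xi=(z_3,1,s,0,\dots,0)$. So for $f\in S^{-2}$,
\begin{equation}\label{wkb}
\delta^{2b}X_i\bar X_j(\Xi f)\in\Xi\,\big(-\xi_i\bar\xi_jf+\delta^bS^0\big).
\end{equation}
The function $\ell=h^{i\bar j}\xi_i\bar\xi_j\in S^2$ is comparable to $\langle s\rangle^2$, so $1/\ell\in S^{-2}$.

Let $\zeta$ be a fixed cutoff function of the variables $\delta^{-a_i}z_i$, supported inside $\mathcal B$ and equal to $1$ on $\frac12\mathcal B$. We solve $\delta^{2b}h^{i\bar j}X_i\bar X_j(\Xi f)=\Xi\zeta$ approximately, starting with $f=-\zeta/\ell$. If the left side exceeds the right side by $\Xi e$, we add $e/\ell$ to $f$. By \eqref{wkb}, each such step gains a factor $\delta^b$ in the error. After finitely many steps we have $f$, supported in the support of $\zeta$, with
\[
f\in-\zeta/\ell+\delta^bS^{-2},\qquad\delta^{2b}h^{i\bar j}X_i\bar X_j(\Xi f)\in\Xi\,(\zeta+\delta S^0).
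\]
Define
\[
V_\delta=V^0+\ve\delta^{2+2b}\re(\Xi f),\qquad\ve=\delta^{\frac12-\frac3p}.
\]

\smallskip
{\it Step 3: the estimates.} By \eqref{wkb}, $\delta^{-2}X_i\bar X_jV_\delta\in h_{i\bar j}+\ve(\Xi S^0+\bar\Xi S^0)$. Since $\ve\to0$, the function $V_\delta$ is strictly plurisubharmonic, $|G_\delta|\le C$, and $|\nabla G_\delta|\le C\delta^{-2}$.

The part of $G_\delta-G^0$ which is linear in $\ve$ lies in $\ve\re(\Xi(\zeta+\delta S^0))$. The factor $\Xi$ is independent of $z_1$, and $|\p_1\zeta|\le C\delta^{-b}$. Therefore
\[
|\p_1G_\delta|\le C\delta^{-b}+C\ve^2\delta^{-1}\langle s\rangle^{-1}1_{\mathcal B}.
\]
Since $\int_{\mathcal B}\langle s\rangle^{-p}\le C\delta^6$, our choice of $\ve$ gives $\|\p_1G_\delta\|_{L^p}\le C\delta^{-b}$.

On $\frac12\mathcal B\cap\{|s|\le1\}$ we have
\[
f=-(1+\nu|s|^2)^{-1}+o(1)\qquad\text{as }\delta\to0,
\]
uniformly and with three derivatives in $s$. Here $\nu=h^{3\bar3}|_{s=0}$ lies between two positive constants. The third derivative of $(1+\nu|s|^2)^{-1}$ in $\re s$ is $24\nu^2\re s+O(|s|^3)$, which is bounded away from zero on a fixed small disc in the $s$ plane. Moreover $|\re\Xi|\ge1/2$ for a fixed proportion of the values of $z_2$, and $\p_{x_1}^3V^0=O(\delta^{2-3b})$ on $\mathcal B$. It follows that
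\[
|\p_{x_1}^3V_\delta|\ge C^{-1}\ve\delta^{5b-1}
\]
on a subset of $\mathcal B$ of measure at least $C^{-1}\delta^{6+2b(n-4)}$. This gives the last estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The hypotheses imply $p>6$, $r_*>2$ and
\[
c_0:=\frac12+\frac3p-\frac6{r_*}=\frac12+\frac6n-\frac{15}p>0 .
\]
Choose $0<b<\min(1/10,\,c_0/(n+11))$ and set
\[
\eta=\frac14\Big(\frac{2n}p-1\Big),\qquad a=\frac{2n}p-2\eta b .
\]
Let $P=\rho^2$ and $D_\lambda$ be as in Section \ref{cone}, with weights $(a,a',\dots,a')$. Note that $a'+2\eta<a$.

Fix a small ball $U\subset\subset\{1/2<\rho<1\}$. Glue a translate of $V_\delta$ into $P$ at the center of $U$, and call the result $P_\delta$. By the convergence in Lemma \ref{L4}, the same gluing parameters work for all small $\delta$, and $P_\delta$ satisfies on $U$ the estimates of that lemma.

For $\lambda=2^{-j}$ with $j$ large, replace $P$ on $D_\lambda U$ by $\lambda^2P_\delta\circ D_\lambda^{-1}$, where $\delta=\lambda^\eta$. These sets are disjoint. The new germ $\tilde P$ is continuous, and is smooth and strictly plurisubharmonic away from $0$. Its $F$ is bounded, and
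\[
\|\nabla F\|_{L^p(D_\lambda U)}\le C\lambda^{2n/p}\big(\lambda^{-a-\eta b}+\lambda^{-a'-2\eta}\big)\le C\lambda^{\eta b}.
\]
This is summable in $j$, so $F\in W^{1,p}$. On the other hand $\|\p_{x_1}^3\tilde P\|_{L^r(D_\lambda U)}\ge C^{-1}\lambda^{e(r)}$, where
\[
e(r)=\frac{2n}r+2-3a+\eta\Big(\frac6r-\frac12-\frac3p+(n+5)b\Big).
\]
We have $e(r_*)=\eta\big((n+11)b-c_0\big)<0$. So $e(r)<0$ for some $r<r_*$, and for this $r$ we have $\tilde P\notin W^{3,r}$.
\end{proof}

Two questions about bounded discontinuous $F$ are not settled here. The first is whether the endpoint exponents in Theorem \ref{T2} are attained. The second is the best $r$ for $6n/(n+2)<p<2n$. By Theorem \ref{T2} it lies between $2$ and $r_*$ and tends to $2n$ as $p\to2n$. By Theorem \ref{T3} it can be smaller than $r_*$. We do not know whether it equals $r_*$ when $n=2$ or $3$.

\end{document}
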